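\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algorithmic}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newcommand{\vbl}{{\tt vbl}}
\newcommand{\E}{\mathbb E}
\def\myparagraph#1{\vspace{2pt}\noindent{\bf #1~~}}

\title{\Large\bf The Parallel Lov\'asz Local Lemma without Slack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Moser-Tardos algorithm makes the Lov\'asz Local Lemma constructive under its
original hypothesis $ep(d+1)\le 1$. Its parallel versions need a stronger
hypothesis, with an extra factor $1+\epsilon$, and their running time grows as
$\epsilon^{-1}$. Without this ``slack'' the known bound for $m$ events is
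$O(d\log m)$ rounds of resampling, which can be polynomial in $m$.

We remove the slack for two classes of instances. Neither class restricts the
degree $d$ or the number of variables in an event. If the events are given by
clauses, decision trees or disjoint DNFs with $N$ terms in total, over any product
distribution, then $O(\log^2 N)$ rounds suffice, and so the problem is in RNC.
If the events are arbitrary but any two of them share variables with at most $Q$
joint values, then $O((Q^2+\log Q\log m)\log m)$ rounds suffice. Both results
extend to the asymmetric lemma. For the remaining instances we obtain only
$O(\sqrt d\log m)$ rounds.
\end{abstract}

\section{Introduction}
Let $X_1,\ldots,X_n$ be independent random variables with finite ranges, and let
$F$ be a set of $m$ {\em bad events}. Event $f\in F$ is determined by the
variables with indices in a set $\vbl(f)\subseteq[n]$. Two distinct events are
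{\em adjacent} if these sets intersect. Suppose that every event has probability
at most $p$ and is adjacent to at most $d\ge 1$ others. The Lov\'asz Local Lemma
(LLL)~\cite{EL} says that if
\begin{equation}\label{eq:sym}
ep(d+1)\le 1
\end{equation}
then some assignment avoids all bad events.

Moser and Tardos~\cite{MT} showed how to find such an assignment: as long as
some event is true, draw its variables afresh. Their sequential algorithm needs
nothing beyond~\eqref{eq:sym}. They also gave a parallel algorithm, which
resamples many events in each round, and here they had to assume more, namely
$(1+\epsilon)ep(d+1)\le1$. The number of rounds is then $O(\epsilon^{-1}\log m)$.
Later work reduced the cost of a round~\cite{CPS,Ghaffari}, replaced the rounds
by a single independent set computation~\cite{HH}, and treated other criteria and
probability spaces~\cite{KS,Kolmogorov,Harris:lopsided,Harris:oblivious}. All of
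these bounds depend on the slack $\epsilon$.

Condition~\eqref{eq:sym} contains a hidden slack of order $1/d$, which gives a
bound of $O(d\log m)$ rounds. This is of little use when $d$ is a power of $m$.
So it is natural to ask whether the LLL, with its hypothesis as usually stated,
has a polylogarithmic parallel algorithm. A more careful estimate of the usual
sum over witness trees cannot give one: under~\eqref{eq:sym} the underlying
branching process can be within $O(d^{-1/2})$ of criticality
(Remark~\ref{rem:critical}).

We show that the resampling process can nevertheless be far from critical. Our
contributions are as follows.
\begin{itemize}\setlength\itemsep{0pt}
\item We answer the question for explicitly given events, that is, for disjoint
unions of polynomially many partial assignments. The distributions can be
arbitrarily biased, and an event can involve any number of variables.
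\item We answer it for arbitrary events, accessed only through evaluation, when
the variables common to any two events have few joint values.
\item We prove both results for the asymmetric LLL, again with no slack. The
bounds are polynomial in the total weight of a neighborhood, which is at most $2$
under~\eqref{eq:sym}.
\end{itemize}
We do not answer the question for all instances. If the events have exponentially
many terms and also overlap in large sets, our bound is $O(\sqrt d\log m)$ rounds.

\myparagraph{Other related work}
Under the much stronger condition $pd^{1000}<1$, Flin et al.~\cite{FGHMN} recently
gave a distributed algorithm with ${\rm poly}(\log\log m)$ rounds. Harvey and
Vondr\'ak~\cite{HV} proved that the standard criteria always hold with some slack.
That slack is in general polynomially small, which suffices for sequential
algorithms but not for parallel ones. He, Li and Sun~\cite{HLS} showed that
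intersections between adjacent events let the Moser-Tardos algorithm go beyond
Shearer's bound. Achlioptas, Iliopoulos and Sinclair~\cite{AIS} view LLL
conditions as bounds on a spectral radius. Their matrix is indexed by states,
whereas ours is indexed by pieces of events.

\section{Background and preliminaries}
Let $\omega_i$ be the distribution of $X_i$ and $\omega$ the product
distribution. We assume that every variable has at least two values, that all
values have positive probability, and that $p_f=\omega(f)>0$ for $f\in F$. The set
of events adjacent to $f$ is $\Gamma(f)$, and $\Gamma^+(f)=\Gamma(f)\cup\{f\}$.

\subsection{Terms}
A {\em term} $A$ prescribes values for the variables in a set $\vbl(A)$. We
identify it with the event that the variables take these values, and write $p_A$
for its probability. Two terms {\em disagree} if they prescribe different values
for some variable. Otherwise they {\em agree}.

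\begin{definition}
A {\em decomposition} of event $f$ is a partition of $f$ into terms $A$ with
$\vbl(A)\subseteq\vbl(f)$.
\end{definition}
Throughout, every event comes with a fixed decomposition, and $N$ is the total
number of terms. We write $A\in f$ if $A$ is a term of $f$. Terms of different
events are treated as different objects. A violated clause is a single term, and
a decision tree gives one term for each accepting leaf. Every event also has the
{\em trivial decomposition}, whose terms are the assignments to $\vbl(f)$ that
make $f$ true.

\subsection{The algorithm}
We analyze Algorithm~\ref{alg}. It is not new: it is an instance of Kolmogorov's
framework for parallel resampling~\cite{Kolmogorov}, in the form given to it by
Harris~\cite{Harris:oblivious}. We say that a resampling {\em changes} a variable
if the new value differs from the old one.

\begin{algorithm}[h]
\caption{Resampling in rounds.}\label{alg}
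\begin{algorithmic}[1]
\STATE draw an assignment $\sigma$ from $\omega$
\WHILE{some event is true in $\sigma$}
\STATE let $V$ be the set of true events, and let $A_f$ be the true term of $f\in V$
\FOR{$f\in V$, in a uniformly random order}
\STATE if no variable of $A_f$ has been changed since line 3, draw $\sigma_i$
afresh from $\omega_i$ for all $i\in\vbl(A_f)$
\ENDFOR
\ENDWHILE
\end{algorithmic}
\end{algorithm}

One pass through lines 3--6 is a {\em round}. Observe that a term is true whenever
it is resampled, and that a variable is changed at most once in a round. With
trivial decompositions the algorithm only has to evaluate events, so it does not
matter that $N$ may be huge.

Although a round is written as a loop, it can be executed in parallel. The next
statement is due to Harris~\cite{Harris:oblivious}, building on~\cite{BFS}. We
include a proof in Appendix~\ref{app}.

\begin{proposition}\label{prop:round}
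Fix a constant $c>0$ and let $s\ge\max\{m,2\}$. With probability at least
$1-s^{-c}$, a round can be carried out in $O(\log^2 s)$ steps, in each of which
events exchange messages only with adjacent events.
\end{proposition}

\subsection{LLL conditions}
The {\em asymmetric condition} requires numbers $x_f\in(0,1)$ such that
\begin{equation}\label{eq:asym}
p_f\le x_f\prod_{g\in\Gamma(f)}(1-x_g)\qquad\forall f\in F.
\end{equation}
For such numbers we define
\begin{equation}\label{eq:Lambda}
\Lambda=\max\Bigl\{1,\ \max_{f\in F}\sum_{g\in\Gamma^+(f)}\frac{x_g}{1-x_g}\Bigr\}.
\end{equation}
The inner sum is the Moser-Tardos bound on the expected number of resamplings in
the neighborhood of $f$. Condition~\eqref{eq:sym} implies~\eqref{eq:asym} with
$x_f=1/(d+1)$, and then $\Lambda\le2$. The algorithm does not need to know the
numbers $x_f$.

\section{Our results}
In the following theorems $\varepsilon\in(0,\frac12)$ is a failure probability,
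and all implied constants are absolute. We start with explicitly given events.

\begin{theorem}\label{th:terms}
Suppose that~\eqref{eq:asym} holds and the decompositions have $N$ terms in total.
With probability at least $1-\varepsilon$, the number of rounds of
Algorithm~\ref{alg} is
$$O\bigl(\Lambda^4(\Lambda+\log N)\cdot\log(\Lambda m/\varepsilon)\bigr).$$
\end{theorem}

The second theorem makes no assumption about the form of the events.

\begin{theorem}\label{th:overlap}
Suppose that~\eqref{eq:asym} holds, and that for any two adjacent events $f,g$ the
variables in $\vbl(f)\cap\vbl(g)$ have at most $Q\ge2$ joint values. With
probability at least $1-\varepsilon$, the number of rounds of Algorithm~\ref{alg}
with trivial decompositions is
$$O\bigl((\Lambda^4(\Lambda+\log m)\log Q+\Lambda^2Q^2)\cdot
\log(\Lambda m/\varepsilon)\bigr).$$
\end{theorem}

Together with Proposition~\ref{prop:round}, these give the following.

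\begin{corollary}
Suppose that $ep(d+1)\le1$, or more generally that~\eqref{eq:asym} holds with
$\Lambda=O(1)$.
\begin{itemize}\setlength\itemsep{0pt}
\item[(a)] If the events are given as lists of disjoint terms and each $\omega_i$
can be sampled in polylogarithmic parallel time, then an assignment avoiding all
events can be found in RNC. In the LOCAL model on the dependency graph it can be
found in $O(\log^4N)$ communication rounds with high probability.
\item[(b)] If the events are arbitrary and $Q=O(\sqrt{\log m})$, then it can be
found in $O(\log^4m\cdot\log Q)$ communication rounds with high probability. The
bound remains polylogarithmic for any polylogarithmic $Q$.
\end{itemize}
\end{corollary}

For instances covered by neither theorem, the same analysis gives a quadratic
improvement in the dependence on $d$.

\begin{theorem}\label{th:general}
Suppose that $ep(d+1)\le 1$. With probability at least $1-\varepsilon$,
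Algorithm~\ref{alg} stops after $O(\sqrt d\,\log(m/\varepsilon))$ rounds.
\end{theorem}

\begin{remark}
Some dependence on $\Lambda$ is needed for this algorithm. A single event of
probability $\Lambda/(1+\Lambda)$, with the trivial decomposition, takes $\Lambda$
rounds in expectation. We have not optimized the exponents.
\end{remark}

\myparagraph{Our techniques}
The probability of a long execution is bounded by a power of the Jacobian of the
witness tree recursion. At the {\em least} solution of~\eqref{eq:asym} this
Jacobian has spectral radius at most $1$. We gain on this in two ways, depending
on the total weight of the events that contain a shared variable.
\begin{enumerate}
\item If the weight is large, these events form a heavy clique. Only one of them
can be a child of a given node, as in the cluster expansion and clique
criteria~\cite{BFPS,Pegden,KSX}.
\item If the weight is small, we use the fact that agreeing terms commute and
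drop the dependency between them, as in the lopsided LLL~\cite{ES,MT}.
\end{enumerate}
Neither idea need help at a particular event, since an event can disagree with all
of its neighbors, each time on a variable of small weight. The main point is that
this cannot happen throughout a finite instance. A disagreement is caused by a
term or event that forces a variable away from its usual distribution, and it can
do this for only logarithmically many variables. So these dependencies can be
oriented with small out-weights, and they contribute little to the spectral
radius.

Section~\ref{sec:matrix} reduces the number of rounds to a bound on a quadratic
form, Section~\ref{sec:gap} proves the three theorems, and
Section~\ref{sec:examples} gives examples.

\section{Witnesses and the matrix $M$}\label{sec:matrix}
From now on we assume~\eqref{eq:asym}.

\subsection{The least solution}
For $\mu\in\mathbb R_{\ge0}^F$ put
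$\Phi_f(\mu)=p_f\prod_{g\in\Gamma^+(f)}(1+\mu_g)$. Condition~\eqref{eq:asym} says
that the vector with entries $x_f/(1-x_f)$ satisfies $\Phi(\mu)\le\mu$. The map
$\Phi$ is monotone, so its iterates starting from $0$ increase to a fixed point
that lies below every non-negative solution of $\Phi(\mu)\le\mu$. In the rest of
the paper $\mu$ denotes this fixed point. Its entries are positive. For an event
$f$ and a term $A\in f$ define
$$
y_f=\frac{\mu_f}{1+\mu_f},\qquad
\mu_A=\frac{p_A}{p_f}\,\mu_f=p_A\!\!\prod_{g\in\Gamma^+(f)}\!\!(1+\mu_g),\qquad
y_A=\frac{p_A}{p_f}\,y_f .
$$
Let $\kappa=1/(2\Lambda)$. From $\mu_f\le x_f/(1-x_f)$ and~\eqref{eq:Lambda} we get
\begin{equation}\label{eq:basic}
y_f\le x_f,\qquad y_f\le1-\kappa,\qquad
\sum_{g\in\Gamma^+(f)}y_g\le\Lambda,\qquad
y_A\le e^{\Lambda}p_A,\qquad y_f\le e^\Lambda p_f .
\end{equation}

\begin{lemma}\label{lem:least}
For every $z\in\mathbb R^F_{\ge0}$ we have
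$\sum_{f}\sum_{g\in\Gamma^+(f)}z_fz_g\le\sum_f z_f^2/y_f$.
\end{lemma}
\begin{proof}
Let $S$ be the symmetric matrix with $S_{fg}=\sqrt{y_fy_g}$ for
$g\in\Gamma^+(f)$ and zeros elsewhere. The claim is that its largest eigenvalue
$\rho$ is at most $1$. Let $u\ge0$ be a corresponding eigenvector, and put
$v_f=(1+\mu_f)\sqrt{y_f}\,u_f$. At the fixed point
$\partial\Phi_f/\partial\mu_g=\mu_f/(1+\mu_g)$ for $g\in\Gamma^+(f)$, and
$$
\sum_{g\in\Gamma^+(f)}\frac{\mu_f}{1+\mu_g}\,v_g
=\frac{\mu_f}{\sqrt{y_f}}\,(Su)_f=\rho\,v_f .
$$
Hence $\Phi(\mu-tv)=\mu-t\rho v+O(t^2)$. Suppose that $\rho>1$ and take $t>0$
small. Then $\mu-tv\ge0$ and $\Phi(\mu-tv)\le\mu-tv$. Indeed, in coordinates with
$v_f>0$ this follows from the expansion, and in the other coordinates it follows
from monotonicity. This contradicts the minimality of $\mu$.
\end{proof}

\subsection{Related terms and swaps}
Fix $\delta\in(0,1]$, to be chosen later. It is used only in the analysis.

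\begin{definition}
Variable $i$ is {\em thick} if $\sum_{f:\,i\in\vbl(f)}y_f\ge\delta$, and {\em thin}
otherwise. Events $f,g$ are {\em tied} if $f=g$ or they share a thick variable.
Terms $A\in f$ and $B\in g$ are {\em related}, written $A\approx B$, if $f,g$ are
tied or $A,B$ disagree.
\end{definition}
The relation $\approx$ is symmetric and reflexive. Related terms belong to equal
or adjacent events, and unrelated terms agree.

A {\em word} is a finite sequence of terms. We write $W\equiv W'$ if $W'$ is
obtained from $W$ by repeatedly swapping two consecutive unrelated terms. For
$W=A_1\ldots A_k$ let $p_W=\prod_jp_{A_j}$. The {\em log} of an execution is the
sequence of resampled terms. Word $W$ {\em appears} in the log if the log has a
subsequence equivalent to $W$ such that no entry outside the subsequence is
related to a later entry of the subsequence.

The next lemma is a form of the witness lemma for lopsided and commutative
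resampling~\cite{MT,Kolmogorov}. The inductive proof follows the approach
of~\cite{HIK}.

\begin{lemma}\label{lem:witness}
Consider any process that starts from $\sigma\sim\omega$ and repeatedly resamples
a true term, chosen as a function of the past and of independent coins. Then a
word $W$ appears in the log with probability at most $p_W$.
\end{lemma}
\begin{proof}
Let $\vbl(W)$ be the set of variables occurring in $W$. For $i\in\vbl(W)$ let
$a_i(W)$ be the value prescribed by the first term of $W$ that involves $i$.
Unrelated terms agree, so equivalent words have the same values $a_i$. Define
$$
h(W,\sigma)=p_W\prod_{i\in\vbl(W)}
\frac{{\bf 1}[\sigma_i=a_i(W)]}{\omega_i(a_i(W))}.
$$
Then $\E_{\sigma\sim\omega}h(W,\sigma)=p_W$. It suffices to show, for all $k$, all
$\sigma$ and all selection rules, that starting from $\sigma$ the word $W$ appears
within $k$ steps with probability at most $h(W,\sigma)$. We use induction on $k$.
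The claim is trivial if $W$ is empty, if $k=0$, or if the process stops at once.
Otherwise condition on the first resampled term $A$, and let $\sigma'$ be the next
state. Note that $\sigma$ satisfies $A$.

Suppose first that $A$ is related to no term of $W$. Then $A$ does not occur in
$W$, so $W$ has to appear in the rest of the log. Passing from $h(W,\sigma)$ to
$\E\,h(W,\sigma')$ replaces by $1$ the factors with $i\in\vbl(A)\cap\vbl(W)$.
Each of these factors equals $1/\omega_i(a_i(W))\ge1$, because $A$ agrees with all
terms of $W$. Thus $\E\,h(W,\sigma')\le h(W,\sigma)$, and the induction hypothesis
gives the claim.

Now suppose that $A$ is related to some term of $W$. Then $W$ can appear only if
the first entry of the log belongs to the subsequence. Deleting the first
occurrence of $A$ maps equivalent words to equivalent words. So $W$ must contain
$A$, and if $W'$ is $W$ with its first $A$ deleted, then $W\equiv AW'$ and $W'$
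must appear in the rest of the log. In this case the factors of $h(W,\sigma)$ with
$i\in\vbl(A)$ have product $1/p_A$, and $a_i(W)=a_i(W')$ for the other
$i\in\vbl(W)$. Therefore $\E\,h(W',\sigma')=h(W,\sigma)$, and the induction
hypothesis applies again.
\end{proof}

\subsection{Counting witnesses}
For $g\in\Gamma^+(f)$ let $\theta_{fg}$ be the product of $1-y_h$ over all events
$h\in\Gamma^+(f)-\{g\}$ that are tied to $g$. Define a matrix $M$, indexed by
terms, as follows: for $A\in f$ and $B\in g$,
$$
M_{AB}=\begin{cases}\theta_{fg}\sqrt{y_Ay_B}&\mbox{if }A\approx B,\\
0&\mbox{otherwise.}\end{cases}
$$
Let $r$ be the maximum of $\phi^{\sf T}M\phi$ over unit vectors $\phi\ge0$.

\begin{proposition}\label{prop:matrix}
Algorithm~\ref{alg} performs at least $t$ rounds with probability at most
$2\Lambda m\,r^{t-1}$.
\end{proposition}
\begin{proof}
Let $B$ be a term that is true at the end of some round. We claim that a term
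related to $B$ was resampled in that round. If $B$ was false at the start, then
some resampled term changed a variable to the value prescribed by $B$, and this
term disagrees with $B$. If $B$ was true at the start, then none of its variables
was changed, since a variable is changed at most once in a round. So $B$ passed
the test in line 5 and was itself resampled.

Call a subsequence of the log a {\em chain} if its consecutive entries are
related. Every round resamples at least one term, so by the claim an execution
with at least $t$ rounds has a chain of length $t$. Fix the last entry of this
chain, and consider all entries from which some chain leads to it. The {\em level}
of such an entry is the length of the longest such chain. Let $I_j$ be the set of
terms at level $j$, for $j=1,\ldots,k$, where $k\ge t$. As in the stable sequences
of~\cite{KS,Kolmogorov}, we have $|I_1|=1$, the entries of one level are pairwise
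unrelated, and every term of $I_{j+1}$ is related to a term of $I_j$. Of two
related entries the earlier one has the higher level. It follows that the word
listing $I_k,\ldots,I_1$ appears in the log. By Lemma~\ref{lem:witness}, a given
sequence $(I_1,\ldots,I_k)$ arises with probability at most the product of the
probabilities of its terms.

Attach every term of $I_{j+1}$ to the first related term of $I_j$, in some fixed
order. This encodes the sequence injectively as a rooted tree labeled by terms, in
which the children of a node are related to it and pairwise unrelated. The
{\em weight} of a tree is the product of $p_A$ over its nodes. Let $u_t(A)$ be the
total weight of all finite trees of this kind that have root $A$ and at least $t$
levels. The probability in the proposition is at most $\sum_Au_t(A)$.

The children of a node $A\in f$ come from distinct events of $\Gamma^+(f)$, and
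$\sum_{B\in g}\mu_B=\mu_g$. Induction on the height therefore gives
$u_1(A)\le p_A\prod_{g\in\Gamma^+(f)}(1+\mu_g)=\mu_A$. In a tree with at least
$t+1$ levels, some child $B\in g$ of the root carries a subtree with at least $t$
levels. The other children come from events that are not tied to $g$. Hence
$$
u_{t+1}(A)\le\sum_{B\approx A}u_t(B)\,p_A\!\!\!
\prod_{\substack{h\in\Gamma^+(f)\\ h\text{ not tied to }g}}\!\!\!(1+\mu_h)
=\sum_{B\approx A}u_t(B)\,\frac{\mu_A\,\theta_{fg}}{1+\mu_g},
$$
where $g$ denotes the event of $B$. Put
$s_t(A)=u_t(A)/((1+\mu_f)\sqrt{y_A})$ and $b_A=\sqrt{y_A}$. The two bounds become
$s_1\le b$ and $s_{t+1}\le Ms_t$, coordinatewise. Since $1+\mu_f\le2\Lambda$,
$$
\sum_Au_t(A)\le2\Lambda\cdot b^{\sf T}M^{t-1}b .
$$
The {\em numerical radius} of a square matrix $P$ is $w(P)=\max|v^*Pv|$, taken
over complex unit vectors $v$. Berger's power inequality (see~\cite{Pearcy})
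states that $w(P^k)\le w(P)^k$. As $M$ is non-negative, $w(M)=r$. Thus
$b^{\sf T}M^{t-1}b\le\|b\|^2r^{t-1}$, and $\|b\|^2=\sum_fy_f\le m$.
\end{proof}

So if $r\le1-\gamma$, then with probability at least $1-\varepsilon$ the number of
rounds is $O(\gamma^{-1}\log(\Lambda m/\varepsilon))$.

\section{Proofs of the theorems}\label{sec:gap}
Fix a unit vector $\phi\ge0$ indexed by terms, and put
$$
z_A=\sqrt{y_A}\,\phi_A,\qquad z_f=\sum_{A\in f}z_A,\qquad
\nu=\sum_fz_f^2/y_f .
$$
Then $\sum_Az_A^2/y_A=1$, and $\nu\le1$ by the Cauchy-Schwarz inequality. Call a
pair of events {\em loose} if they are adjacent but not tied. All variables shared
by a loose pair are thin. With all sums taken over ordered pairs, define
$$
D=\sum_fz_f^2,\qquad
T=\sum_{f\ne g\text{ tied}}z_fz_g,\qquad
R=\sum_{f,g\text{ loose}}z_fz_g,\qquad
G=\sum_{f,g\text{ loose}}\ \sum_{\substack{A\in f,\,B\in g\\A,B\text{ agree}}}z_Az_B .
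$$

\begin{lemma}\label{lem:form}
We have $D+T+R\le\nu$, $D\le1-\kappa$, and
\begin{equation}\label{eq:form}
\phi^{\sf T}M\phi\le D+(1-\delta/8)\,T+R-G .
\end{equation}
\end{lemma}
\begin{proof}
The first claim is Lemma~\ref{lem:least}, and the second follows from
$y_f\le1-\kappa$. Since $\theta_{fg}\le1$, pairs of terms from the same event
contribute at most $D$ to $\phi^{\sf T}M\phi$, and loose pairs of events
contribute at most $R-G$.

Let $f\ne g$ share a thick variable $i$, and put
$Y=\sum_{h:\,i\in\vbl(h)}y_h\ge\delta$. Every event in this sum lies in
$\Gamma^+(f)$ and is tied to $g$. So $\theta_{fg}\le e^{-(Y-y_g)}$, and similarly
$\theta_{gf}\le e^{-(Y-y_f)}$. As $y_f+y_g\le Y$, one of $Y-y_f$ and $Y-y_g$ is at
least $\delta/2$. Hence
$(\theta_{fg}+\theta_{gf})/2\le(1+e^{-\delta/2})/2\le1-\delta/8$. Summing over
tied pairs gives~\eqref{eq:form}.
\end{proof}

The next lemma will be applied once to terms and once to events.

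\begin{lemma}\label{lem:orient}
Consider a directed graph whose nodes are either all terms or all events, and
whose arcs join adjacent events (or terms of adjacent events). Suppose that
$\sum_{b:\,a\to b}y_b\le1/(64\Lambda^3)$ for every node $a$. Then the sum of
$z_az_b$ over ordered pairs joined by an arc in either direction is at most
$\kappa/2$.
\end{lemma}
\begin{proof}
In both cases $\sum_az_a^2/y_a\le1$, and $\sum_{a:\,a\to b}y_a\le\Lambda$
by~\eqref{eq:basic}. By the Cauchy-Schwarz inequality,
$$
\sum_{a\to b}z_az_b\le
\Bigl(\sum_{a\to b}\frac{z_a^2}{y_a}\,y_b\Bigr)^{1/2}
\Bigl(\sum_{a\to b}\frac{z_b^2}{y_b}\,y_a\Bigr)^{1/2}
\le\Bigl(\frac{\Lambda}{64\Lambda^3}\Bigr)^{1/2}=\frac\kappa4 .
$$
The sum in the lemma is at most twice this.
\end{proof}

\subsection{Proof of Theorem~\ref{th:terms} (few terms)}
Set
$$K=\lceil\log_2N+5\Lambda+7\rceil,\qquad\delta=\frac1{128\Lambda^3K}.$$
A value $a$ of variable $i$ is {\em rare} if $\omega_i(a)\le\frac12$. Of any two
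distinct values of a variable, at least one is rare. A term is {\em long} if it
prescribes more than $K$ rare values. By~\eqref{eq:basic} and
$\Lambda^3\le e^{2\Lambda}$, the sum of $y_B$ over all long terms is at most
$N2^{-K}e^\Lambda\le1/(128\Lambda^3)$.

Consider disagreeing terms $A,B$ whose events form a loose pair. Draw an arc
$A\to B$ in each of the following cases:
\begin{itemize}\setlength\itemsep{0pt}
\item[(i)] $B$ is long;
\item[(ii)] $A$ is not long, and it disagrees with $B$ on a variable for which $A$
prescribes a rare value.
\end{itemize}
Every such pair receives an arc in at least one direction. For a given $A$, the
heads of arcs of type (ii) each involve one of at most $K$ thin variables. The
terms involving one thin variable have total weight less than $\delta$. Therefore
$$
\sum_{B:\,A\to B}y_B\le\frac1{128\Lambda^3}+K\delta=\frac1{64\Lambda^3},
$$
and Lemma~\ref{lem:orient} gives $R-G\le\kappa/2$. Lemma~\ref{lem:form} now yields
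two bounds:
$$
\phi^{\sf T}M\phi\le1-\delta T/8,\qquad\qquad
\phi^{\sf T}M\phi\le(1-\kappa)+T+\kappa/2 .
$$
We use the first if $T\ge\kappa/4$ and the second otherwise. In either case
$\phi^{\sf T}M\phi\le1-\delta\kappa/32$. Thus $r\le1-1/(2^{13}\Lambda^4K)$, and
the theorem follows from Proposition~\ref{prop:matrix}. \qed

\subsection{Proof of Theorem~\ref{th:overlap} (small overlaps)}
Here the decompositions are trivial, and a term can prescribe arbitrarily many
rare values. So we orient pairs of events instead. Set
$$
L=\ln(128\,m\Lambda^3e^\Lambda),\qquad K=8L\log_2Q,\qquad
\delta=\frac1{128\Lambda^3K}.
$$
Event $f$ is {\em small} if $p_f<e^{-L}$. By~\eqref{eq:basic}, the sum of $y_f$
over small events is at most $1/(128\Lambda^3)$.

The {\em block} of a loose pair $f,g$ is the set $\vbl(f)\cap\vbl(g)$. It consists
of at most $\log_2Q$ variables, all thin. The block is {\em skewed for $f$} if its
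marginals under $\omega(\cdot\,|f)$ and under $\omega$ are at total variation
distance more than $\frac14$. For a loose pair draw an arc $f\to g$ if $g$ is
small, or if $f$ is not small and the block is skewed for $f$.

\begin{lemma}\label{lem:skew}
For every $f$ we have $\sum_{g:\,f\to g}y_g\le1/(64\Lambda^3)$.
\end{lemma}
\begin{proof}
Small events contribute at most $1/(128\Lambda^3)$, so we may assume that $f$ is
not small. The relative entropy of $\omega(\cdot\,|f)$ with respect to $\omega$
equals $\ln(1/p_f)\le L$. Since $\omega$ is a product measure, the relative
entropies of the marginals on disjoint sets of variables sum to at most this
value. By Pinsker's inequality, each skewed block accounts for more than
$\frac18$. So a maximal family of pairwise disjoint blocks that are skewed for $f$
has at most $8L$ members. Its union consists of at most $K$ thin variables and
meets every block skewed for $f$. The events containing one of these variables
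have total weight at most $K\delta=1/(128\Lambda^3)$.
\end{proof}

Call a loose pair {\em plain} if it has no arc in either direction, and let $R_0$
be the sum of $z_fz_g$ over ordered plain pairs. Lemmas~\ref{lem:orient}
and~\ref{lem:skew} give $R\le R_0+\kappa/2$.

\begin{lemma}\label{lem:agree}
$G\ge R_0/(4Q)-2\sqrt{1-\nu}$.
\end{lemma}
\begin{proof}
For real vectors $v,v'$ indexed by terms, let $\|v\|_y^2=\sum_Av_A^2/y_A$ and
$$
H(v,v')=\sum_{f,g\text{ plain}}\
\sum_{\substack{A\in f,\,B\in g\\A,B\text{ agree}}}v_Av'_B .
$$
Then $G\ge H(z,z)$. The form $H$ is symmetric and has non-negative coefficients.
For $v\ge0$, Lemma~\ref{lem:least} and the Cauchy-Schwarz inequality give
$H(v,v)\le\|v\|_y^2$. It follows that $|H(v,v')|\le\|v\|_y\|v'\|_y$ for all
$v,v'$.

Put $\bar z_A=z_fp_A/p_f$ for $A\in f$. We have $\|z\|_y^2=1$ and
$\|\bar z\|_y^2=\sum_Az_A\bar z_A/y_A=\nu$, so $\|z-\bar z\|_y^2=1-\nu$. Thus
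$$
H(z,z)=H(\bar z,\bar z)+H(z-\bar z,z)+H(\bar z,z-\bar z)
\ge H(\bar z,\bar z)-2\sqrt{1-\nu}.
$$
For a plain pair $f,g$ let $\alpha$ and $\alpha'$ be the marginals of
$\omega(\cdot\,|f)$ and $\omega(\cdot\,|g)$ on the block. Neither event is small,
so the block is skewed for neither. Hence $\alpha$ and $\alpha'$ are at total
variation distance at most $\frac12$, and
$$
\sum_a\alpha(a)\alpha'(a)\ge\sum_a\min\{\alpha(a),\alpha'(a)\}^2
\ge\frac1Q\Bigl(\sum_a\min\{\alpha(a),\alpha'(a)\}\Bigr)^2\ge\frac1{4Q}.
$$
The pair contributes $z_fz_g\sum_a\alpha(a)\alpha'(a)$ to $H(\bar z,\bar z)$.
Therefore $H(\bar z,\bar z)\ge R_0/(4Q)$.
\end{proof}

We can now bound $\phi^{\sf T}M\phi$ using Lemma~\ref{lem:form}. If
$D+T+R\le1-\kappa/8$, it is at most $1-\kappa/8$. If $T\ge\kappa/8$, it is at most
$1-\delta\kappa/64$. In the remaining case
$$
R_0\ge(1-\kappa/8)-(1-\kappa)-\kappa/8-\kappa/2=\kappa/4 .
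$$
Put $\beta=\kappa/(16Q)$. Then $\phi^{\sf T}M\phi\le\nu-G$, where $G\ge0$ and
$G\ge\beta-2\sqrt{1-\nu}$. Either $\nu\le1-\beta^2/16$ or $G\ge\beta/2$.
Altogether,
$$r\le1-\min\{\delta\kappa/64,\ \beta^2/16\}.$$
Since $1/(\delta\kappa)=O(\Lambda^4(\Lambda+\log m)\log Q)$ and
$1/\beta^2=O(\Lambda^2Q^2)$, the theorem follows from
Proposition~\ref{prop:matrix}. \qed

\subsection{Proof of Theorem~\ref{th:general} (arbitrary instances)}
Let $\eta=1/(2\sqrt{d+1})$ and $x=(1-\eta)/(d+1)$. Since $1-x\ge d/(d+1)$,
$$
-d\ln(1-x)\le dx+\frac{dx^2}{2(1-x)}
\le(1-\eta)\Bigl(1-\frac1{2(d+1)}\Bigr)=(1-\eta)(1-2\eta^2).
$$
Also $\ln(1-\eta)\ge-\eta-\eta^2$, because $\eta\le\frac12$. Combining these
gives $\ln(1-\eta)+d\ln(1-x)\ge-1+\eta^2(1-2\eta)\ge-1$. So
$x(1-x)^d\ge1/(e(d+1))$, and~\eqref{eq:asym} holds with $x_f=x$ and
$\Lambda\le2$. For any choice of $\delta$,
$$
\phi^{\sf T}M\phi\le D+T+R\le(d+1)\sum_fz_f^2\le(d+1)\,x\,\nu\le1-\eta .
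$$
Proposition~\ref{prop:matrix} completes the proof. \qed

\begin{remark}\label{rem:critical}
The last argument uses only the dependency graph, and it is tight for the map
$\Phi$. Suppose that the graph is $d$-regular and $p_f=1/(e(d+1))$ for all $f$.
Then all $y_f$ equal the same number $y$, and $y(1-y)^d=1/(e(d+1))$. The largest
eigenvalue in Lemma~\ref{lem:least} is $(d+1)y=1-\eta$ for some $\eta\in[0,1)$.
From $(1-y)^d\le e^{-dy}$ we get
$0\le\ln(1-\eta)+\eta+y\le-\eta^2/2+1/(d+1)$, and so $\eta\le\sqrt{2/(d+1)}$.
\end{remark}

\section{Examples}\label{sec:examples}
In both examples the degree and the number of variables in an event can be powers
of $m$.

\myparagraph{Edge labelings}
Let each edge of a simple graph with $m$ vertices and maximum degree $d$ receive
an independent label from a set of size $q\ge2$. Each vertex imposes an arbitrary
constraint on the labels of its edges, which fails with probability at most
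$1/(e(d+1))$. Two constraints share at most one variable, so
Theorem~\ref{th:overlap} applies with $Q=q$. For constant $q$, a valid labeling is
found in $O(\log^2m)$ rounds of resampling with high probability.

\myparagraph{Sparse hitting sets}
Select each element of a ground set independently with a small probability $a$.
We are given $m$ subsets of two kinds, each meeting at most $d$ others. A set of
the first kind has at least $a^{-1}\ln(e(d+1))$ elements and must contain a
selected element. A set of the second kind has at least $\ln(e(d+1))/\ln(1/a)$
elements and must contain an unselected one. Condition~\eqref{eq:sym} holds, and
each bad event is a single term. Theorem~\ref{th:terms} gives $O(\log^2m)$ rounds
with high probability, however small $a$ is and however the sets overlap.

\medskip
It remains open whether~\eqref{eq:sym} gives a polylogarithmic bound for all
events. Our method gains nothing on events that have exponentially many terms and
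share large sets of thin variables, since their terms may almost never agree.

\appendix
\section{Executing a round: Proof of Proposition~\ref{prop:round}}\label{app}
Let every $f\in V$ draw its fresh values in advance, together with an independent
uniform priority in $[0,1]$. Draw an arc $f\to g$ between distinct events of $V$
if the fresh values of $f$ differ from $\sigma$ on a variable of $A_g$. Such
events are adjacent. The loop in Algorithm~\ref{alg} goes through $V$ by
increasing priority, and it {\em accepts} $g$ (resamples $A_g$) unless an earlier
accepted event has an arc to $g$. Whether $g$ is accepted does not depend on its
own fresh values, so drawing them in advance does not alter the distribution. No
two accepted events change the same variable, so all changes can be applied at
once.

To find the accepted events, repeat the following step. First accept every
undecided event that has no undecided earlier in-neighbor. Then reject every
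undecided event that has an accepted earlier in-neighbor. This makes the same
decisions as the loop, and a step needs $O(1)$ exchanges between adjacent events.

For $t\in(0,\frac12]$ let $U_t$ be the set of events that have priority above $t$
and no accepted in-neighbor of priority at most $t$. Let $C$ be a large constant
and $\Delta=C\ln s/t$. Fix an event $g$ of priority above $t$, and reveal the
other priorities in increasing order. As long as $g\in U_\tau$ has more than
$\Delta$ in-neighbors in $U_\tau$, one of them comes up at rate at least $\Delta$.
It is then accepted, and $g$ leaves the set. The sets $U_\tau$ decrease with
$\tau$. So the probability that $g\in U_t$ has more than $\Delta$ in-neighbors in
$U_t$ is at most $e^{-\Delta t}=s^{-C}$.

Condition on the priorities up to $t$, and suppose that there is no such $g$. The
priorities in $U_t$ are then independent and uniform on $(t,1]$. Consider directed
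paths in $U_t$ with $\ell$ nodes whose priorities increase and lie in $(t,2t]$.
Their expected number is at most
$$
m\,\Delta^{\ell-1}(2t)^\ell/\ell!\le s\,(2eC\ln s/\ell)^\ell\le s\,2^{-\ell}
\qquad\mbox{for }\ell=\lceil4eC\ln s\rceil .
$$
If there is no such path and all events of priority at most $t$ are decided, then
all events of priority at most $2t$ are decided within $\ell$ further steps. For
the initial interval $(0,t_0]$ with $t_0=2^{-\lceil\log_2s\rceil}$, the expected
number of increasing paths with $\ell$ nodes is at most
$(mt_0)^\ell/\ell!\le1/\ell!$, and the same conclusion holds. A union bound over
$t=t_0,2t_0,\ldots,\frac12$ shows that $O(\log^2s)$ steps suffice with probability
at least $1-s^{-c}$, if $C$ is large enough. Only the order of the priorities
matters, and with high probability it is determined by their first $O(\log s)$
bits. \qed

\end{document}
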